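# Planar Convex Hulls with a Promise, in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löffler and Raichel asked how fast the convex hull of a sequence of points can be computed when its vertices are promised to appear in order. For $n$ distinct points, the best known bounds are $O(n\sqrt{\log n})$ deterministic time and $O(n\log^\varepsilon n)$ expected time, both due to Aghamolaei et al. We settle this case with a deterministic $O(n)$-time algorithm. It also computes Pareto fronts and upper envelopes under the corresponding promise.

When points may repeat, linear time is known to be impossible in general. We show that the hull of $n$ uncertain points can be reconstructed from any supersequence in $O(n\log(2+I/n))$ time, where $I$ counts the pairs of regions whose spans in the sequence overlap. This bound is tight and needs no geometric assumption on the regions.

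Our main tool is a prune-and-search lemma for monotone functions that can be evaluated only within a window. As a by-product, it solves weighted $L_1$ isotonic regression in linear time.

## 1 Introduction

**Preprocessing framework.** In the model of Held and Mitchell [9], developed for imprecise points by Löffler and Snoeyink [13], an algorithm first sees a family of regions, each holding one unknown point. It may spend time organizing these regions. Later the points are revealed, and it must reconstruct a structure on them, such as their convex hull, as quickly as possible.

**Supersequences.** Löffler and Raichel [11] proposed to let the first phase output just a list of regions, with repetitions allowed, that contains the hull of every realization as a subsequence. The second phase then faces a problem that no longer mentions uncertainty: find the hull of a sequence of points, knowing that it occurs in the sequence in order. They solved this in linear time for *smooth* sequences, which satisfy additional distance and packing conditions. They asked whether $o(n\log n)$ time is possible without those conditions, and noted that the question was open even for distinct points.

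**Convex hulls with a promise.** Aghamolaei, Buchin, Chan, Conradi, van der Hoog, Keikha, Phillips and Raichel [2] answered both versions of this question. For distinct points they gave a deterministic $O(n\sqrt{\log n})$-time algorithm and a randomized one with expected time $O(n\log^\varepsilon n)$. They also proved comparison-based $\Omega(n\log n)$ lower bounds for three tasks: verifying the promise, finding the hull when one vertex may be out of order, and finding the hull from a sequence of length $3n$ with repetitions. This left the complexity of the basic problem, for distinct points, undetermined. Appendix A discusses further related work.

### 1.1 Contribution

**Linear time.** We show that the promise suffices for a deterministic linear-time algorithm. Classical linear-time hull algorithms need all the points to be arranged in some way, for instance in angular order [8] or along a simple polygon [14]. By our result, it is enough that the points of the output are in order. The others may be placed and ordered by an adversary.

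**Technique.** Rotate a direction and consider the index of the extreme point. By the promise, this is a monotone function. Scanning a window of the input evaluates the function correctly if the answer lies in the window, and gives an arbitrary answer otherwise. The difficulty is that we cannot tell which of the two has happened.

We first show that two sweeps with windows of adaptive length locate such a function relative to a constant fraction of any given monotone staircase, in linear time. We then construct a staircase for which this information lets us classify a constant fraction of the points, each as a vertex or a non-vertex. Repeating this gives a geometric series.

**Repeated points.** We reduce arbitrary supersequences to the case of distinct points. The cost is logarithmic in the average overlap between the spans of the regions in the sequence. No smoothness is required.

**Isotonic regression.** The same pruning lemma finds the best nondecreasing approximation of a sequence in the weighted $L_1$ norm in $O(n)$ time. The fastest previous algorithms we know of take $O(n\log n)$ time [3, 17, 18].

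### 1.2 Limitations & Open Problem

We work in the real RAM, without the floor function. Our constants are large and we have not optimized them. The algorithm relies on the promise without checking it, which is unavoidable by [2].

For supersequences, our reconstruction uses only that the hull of the given realization is a subsequence. A supersequence has this property for all realizations, and an algorithm that knows the regions might exploit that.

**Open Problem 1.** Suppose a family of regions has a supersequence $\Xi$. Can the regions be preprocessed so that the hull of every realization is found in $O(|\Xi|)$ time, regardless of the overlap in $\Xi$?

### 1.3 Organization

Section 2 gives definitions and states the results. Section 3 proves the pruning lemma, and Section 4 derives the linear-time hull algorithm from it. Section 5 treats supersequences with repetitions, and Section 6 treats isotonic regression. Section 7 concludes.

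## 2 Definitions, Preliminaries, and Results

We write $[n]=\{1,\dots,n\}$. The vertices of a convex hull are its extreme points. We do not assume general position, except that different input points have different locations.

### 2.1 Rankings and Leaders

Our algorithm needs very little geometry, so we describe its input abstractly.

**Definition 2.** Let $L$ be a list of objects and $T\subseteq\mathbb R$ a nonempty open interval, whose elements we call *times*. An *$s$-ranking* assigns to each time a strict total order on $L$, called *ahead of*. Every pair of objects has at most $s$ *swap times*, and its relative order is constant on each subinterval of $T$ that contains none of them.

The *leader* at time $t$ is the object ahead of all others. The ranking is *monotone* if the position of the leader in $L$ is a nondecreasing function of $t$.

Throughout, $s\geq1$ is a constant. We assume that two objects can be compared at a given time, and their swap times computed, in $O(1)$ time. There are three main examples.

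* *Convex hulls.* Rank points lexicographically by $(x+ty,\;y)$, larger values first. This is a 1-ranking. For $T=\mathbb R$ the leaders are the vertices of the *right hull*, which runs counterclockwise from the rightmost lowest point to the rightmost highest point. For $T=(0,\infty)$ they are the vertices of the *quarter hull*, the part of the right hull that starts at the highest rightmost point. Successive leaders follow the counterclockwise order and have strictly increasing $y$-coordinates. Exchanging the coordinates gives the upper hull, from left to right.
* *Pareto fronts.* Put the points with $x\ge t$ ahead of the rest. Rank them lexicographically by $(y,x)$, and rank the rest by $(x,y)$. Two points can swap only at the smaller of their $x$-coordinates. The leaders are the maximal points, from left to right.
* *Upper envelopes.* Take continuous functions, any two of which agree at most $s$ times, and rank them by their values immediately after $t$. The leaders are the functions that contribute an arc to the upper envelope.

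In each example, monotonicity says exactly that the output is a subsequence of $L$.

### 2.2 Supersequences

A *realization* of a family of regions consists of one point from each region. As in [11], we reconstruct one quarter of the hull at a time.

**Definition 3.** A *quarter-hull-supersequence* is a sequence $\Xi$ of regions, possibly with repetitions, that contains the quarter hull of every realization as a subsequence. The *span* of a region is the interval of positions from its first to its last occurrence. The *overlap* $I$ of $\Xi$ is the number of pairs of regions whose spans intersect.

The entries of $\Xi$ are pointers to regions, so repetitions can be recognized.

### 2.3 Results

**Theorem 4.** Let $P$ be a sequence of $n$ distinct points in the plane in which the vertices of the convex hull appear in counterclockwise order. The convex hull of $P$ can be computed deterministically in $O(n)$ time.

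We derive this from a more general statement. It also gives linear time for upper hulls and Pareto fronts under the promises studied in [2].

**Theorem 5.** Given a monotone $s$-ranking of $n$ objects, the set of all leaders can be computed deterministically in $O(n)$ time.

The next theorem holds for regions of any shape, size and ply.

**Theorem 6.** Let $\Xi$ be a quarter-hull-supersequence with overlap $I$, in which $n$ different regions occur. After $O(|\Xi|)$ preprocessing time, the quarter hull of any realization can be computed in $O(n\log(2+I/n))$ time. As a function of $n$ and $I$, this reconstruction time is optimal for decision trees of bounded fan-out.

For example, reconstruction takes linear time if every position of $\Xi$ lies in $O(1)$ spans, even if some regions occur very often. If only $r$ regions are repeated, it takes $O(n\log(2+r))$ time.

**Theorem 7.** Given reals $y_1,\dots,y_n$ and positive weights $w_1,\dots,w_n$, a sequence $z_1\le\dots\le z_n$ minimizing $\sum_i w_i|y_i-z_i|$ can be computed deterministically in $O(n)$ time.

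## 3 Pruning with a Window Oracle

In this section $a\colon T\to[n]$ is an unknown nondecreasing function on an ordered set $T$ of times. We call the elements of $[n]$ *columns*.

**Definition 8.** A *window oracle* for $a$ takes a time $t$ and an interval $[c,c']$ of columns. It returns a column of $[c,c']$ in $O(c'-c+1)$ time. If $a(t)\in[c,c']$, the returned column is $a(t)$.

A *cut* is a pair $(t,a(t))$. An *item* is any pair $(\sigma,c)\in T\times[n]$. The cut *resolves* the item if

$$\text{(R1)}\quad t\le\sigma\ \text{ and }\ a(t)\ge c,\qquad\text{or}\qquad\text{(R2)}\quad t\ge\sigma\ \text{ and }\ a(t)\le c .$$

Thus a resolving cut shows on which side of the item the graph of $a$ passes. Our goal is the following lemma. Note that the times of the items need not be sorted.

**Lemma 9 (Pruning).** Given a window oracle for $a$ and $m\ge1$ items sorted by column, we can compute in $O(n+m)$ time a list of cuts, sorted by time, that resolves at least $m/24$ of the items.

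Section 3.1 handles the case in which the items form the diagonal of a square. Section 3.2 replaces arbitrary items by a weighted staircase. Section 3.3 stretches the staircase into a diagonal.

### 3.1 Two Sweeps along the Diagonal

**Lemma 10.** Let $A\colon[N]\to[N]$ be nondecreasing and given by a window oracle. Let $J_k$ be the set of integers between $k$ and $A(k)$, both included. In $O(N)$ time we can compute a sorted set $K\subseteq[N]$ and the values $A(k)$ for $k\in K$, such that $\big|\bigcup_{k\in K}J_k\big|\ge N/3$.

*Proof.* Write $D(k)=|J_k|=|A(k)-k|+1$. A forward sweep computes lower bounds on $A$, and a backward sweep turns some of them into exact values.

*Forward sweep.* Set $q_0=k_1=1$. For $j=1,2,\dots$, as long as $k_j\le N$, let $q_j$ be the oracle's answer at time $k_j$ for the window

$$\big[\,q_{j-1},\ \min(N,\,2k_j-q_{j-1})\,\big],$$

and set

$$d_j=|q_j-k_j|+1,\qquad k_{j+1}=k_j+d_j .$$

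Since $k_{j+1}>q_j$, we always have $q_{j-1}\le k_j$. So the window is centered at $k_j$, except that it may be truncated at $N$. We claim that

$$q_j\le A(k_j)\qquad\text{and}\qquad d_j\le D(k_j).\tag{1}$$

By induction and monotonicity, $q_{j-1}\le A(k_j)$. If $A(k_j)$ lies in the window, both inequalities are equalities. Otherwise $A(k_j)$ lies to the right of the window, which is then not truncated. In that case $q_j<A(k_j)$ and $|q_j-k_j|\le k_j-q_{j-1}<A(k_j)-k_j$. This proves (1).

Let $f$ be the last index with $k_f\le N$. The first window has one column. For $j\ge2$ we have $k_j-q_{j-1}\le2d_{j-1}-1$, so the $j$th window has fewer than $4d_{j-1}$ columns. As $\sum_{j<f}d_j<N$, the sweep takes $O(N)$ time.

*Backward sweep.* Select $k_f$, and compute $A(k_f)$ using the window $[1,N]$. Suppose that $k_j$ has just been selected and $A(k_j)$ is known. Let $i$ be the largest index with $k_i\le k_j-D(k_j)$, and stop if there is none. Select $k_i$ and query the oracle at time $k_i$ with the window $[q_i,A(k_j)]$. By (1) and monotonicity this window contains $A(k_i)$, so the answer is exact.

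The window has at most $(k_j-k_i)+D(k_j)+d_i$ columns. We have $D(k_j)\le k_j-k_i$ by the choice of $i$, and $d_i=k_{i+1}-k_i\le k_j-k_i$. So it has at most $3(k_j-k_i)$ columns. These differences telescope, and the sweep takes $O(N)$ time. Let $K$ be the set of selected times.

*Coverage.* We claim that every $x\in[N]$ satisfies $|x-k|<D(k)$ for some $k\in K$. There are three cases.

* If $x\ge k_f$, then $x<k_f+d_f\le k_f+D(k_f)$.
* Suppose $k_i\le x\le k_j$, where $k_i$ was selected directly after $k_j$. Either $x>k_j-D(k_j)$, or the maximality of $i$ gives $x\le k_j-D(k_j)<k_{i+1}\le k_i+D(k_i)$.
* If $x\le k_j$ for the time $k_j$ that was selected last, the stopping rule gives $k_j-D(k_j)<k_1\le x$.

Let $U=\bigcup_{k\in K}J_k$. Each $J_k$ lies in a maximal run $C$ of consecutive integers of $U$, and then $k\in C$ and $D(k)\le|C|$. By the claim, extending each run $C$ by $|C|$ integers on both sides covers $[N]$. Hence $N\le3|U|$. ∎

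### 3.2 Constructing a Staircase

We next construct a monotone list of weighted items, which we call *probes*, that can stand in for the given items. This step does not use the oracle.

**Lemma 11.** Let $M$ be a power of two, and let $(\sigma_1,c_1),\dots,(\sigma_M,c_M)$ be items sorted by column. In $O(M)$ time we can compute a list of probes with positive integer weights such that:

1. the list is nondecreasing in both time and column;
2. its total weight $W$ satisfies $31M/64\le W\le2M$; and
3. any set of cuts that resolves probes of total weight $W'$ resolves at least $W'-M/32$ of the items.

*Proof.* Give item $i$ the *key* $\kappa_i=(\sigma_i,i)$, and order the keys lexicographically. The time of $\kappa_i$ is $\sigma_i$. Place the items, in the given order, at the leaves of a complete binary tree. We write $l$ and $r$ for the left and right child of an internal node $v$.

*Summaries.* Each node $v$ of height $h$ stores a sorted list $S_v$ of keys, each with multiplicity $\omega_h$. A leaf stores its own key, and $\omega_0=1$. An internal node merges the lists of its children. If $h$ is even and $h\ge6$, it keeps only every second key and sets $\omega_h=2\omega_{h-1}$. Otherwise it keeps all keys and sets $\omega_h=\omega_{h-1}$.

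Thus $|S_v|=2^h/\omega_h$, and $\omega_h=2^{\lfloor h/2\rfloor-2}$ for $h\ge4$. The lists have total length $\sum_hM/\omega_h=O(M)$ and are built in that time.

For an interval $X$ of keys, let $\mu_v(X)=\omega_h|S_v\cap X|$. The keys of $X$ are consecutive in a merged list, so

$$|\mu_v(X)-\mu_l(X)-\mu_r(X)|\le e_v,\tag{2}$$

where $e_v=\omega_{h-1}$ if $v$ drops keys and $e_v=0$ otherwise. The total error is

$$\sum_v e_v\le\sum_{j\ge3}\frac{M}{4^j}\,2^{j-3}=\frac M{32}.\tag{3}$$

*Probes.* We assign an interval $X_v$ of keys to each node, from the top down. The root receives all keys. At an internal node $v$, let $F=S_l\cap X_v$ and $G=S_r\cap X_v$. If $F$ is empty, set $X_l=\emptyset$ and $X_r=X_v$. Otherwise let $\theta_v$ be the $|F|$th smallest key of $F\cup G$, and set

$$X_l=\{\kappa\in X_v:\kappa\le\theta_v\},\qquad X_r=\{\kappa\in X_v:\kappa>\theta_v\}.$$

In both cases $X_l$ contains exactly $|F|$ keys of $F\cup G$. Hence $|F\cap X_r|=|G\cap X_l|$, and we may define

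$$w_v=\mu_l(X_r)=\mu_r(X_l).$$

If $w_v>0$, we create a probe of weight $w_v$. Its time is the time of $\theta_v$, and its column is the column of the last item below $l$.

A leaf is *active* if its key lies in its own interval. For each active leaf we create a probe of weight one, equal to its item.

The work at $v$ is $O(|S_l|+|S_r|)$, so the total is $O(M)$. List the probes by an in-order traversal. Their columns are then nondecreasing. So are their times, because each probe in the subtree of $v$ comes from a key of $X_v$, and $\theta_v$ is the largest key of $X_l$. This proves property 1.

*Total weight.* At each internal node,

$$\mu_l(X_l)+\mu_r(X_r)+2w_v=\mu_l(X_v)+\mu_r(X_v).$$

By (2), the right side differs from $\mu_v(X_v)$ by at most $e_v$. Sum over the internal nodes and let $Z$ be the number of active leaves. Since the root has $\mu_v(X_v)=M$, we obtain from (3) that

$$\Big|Z+2\sum_vw_v-M\Big|\le M/32 .$$

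As $W=Z+\sum_vw_v$, property 2 follows.

*Resolved items.* Fix a set of cuts. For the analysis only, we define intervals $Y_v\supseteq X_v$ such that every item below $v$ whose key is outside $Y_v$ is resolved. The root receives all keys. For an internal node $v$ there are three cases.

* The probe of $v$ is resolved by (R1). The same cut then resolves, by (R1), every item below $l$ with key greater than $\theta_v$. Set $Y_l=\{\kappa\in Y_v:\kappa\le\theta_v\}$ and $Y_r=Y_v$. Since $X_r\subseteq Y_v\setminus Y_l$, we have $\mu_l(Y_l)\le\mu_l(Y_v)-w_v$.
* The probe of $v$ is resolved, but only by (R2). The same cut then resolves every item below $r$ with key at most $\theta_v$. Set $Y_l=Y_v$ and $Y_r=\{\kappa\in Y_v:\kappa>\theta_v\}$. Since $X_l\subseteq Y_v\setminus Y_r$, we have $\mu_r(Y_r)\le\mu_r(Y_v)-w_v$.
* The node has no resolved probe. Set $Y_l=Y_r=Y_v$.

Let $w_v'=w_v$ in the first two cases and $w'_v=0$ in the third. By (2),

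$$\mu_l(Y_l)+\mu_r(Y_r)\le\mu_v(Y_v)+e_v-w_v' .$$

Summing over the internal nodes shows that at most $M+M/32-\sum_vw'_v$ leaves $u$ have their key in $Y_u$. So at least $\sum_vw'_v-M/32$ leaves have their key outside $Y_u$. Their items are resolved, and these leaves are not active because $X_u\subseteq Y_u$.

In addition, each resolved probe of an active leaf is itself a resolved item. Adding the two counts proves property 3. ∎

### 3.3 Combining the Pieces

*Proof of Lemma 9.* Let $M$ be the largest power of two with $M\le m$. Apply Lemma 11 to the first $M$ items, and let $\lambda=\lceil16n/M\rceil$.

Replace each probe of weight $w$ by $\lambda w$ copies. For each of the $n$ columns, insert one *filler* with that column, keeping the list sorted by column. A filler takes the time of the nearest preceding probe, or of the first probe if none precedes it. The result is a list

$$(\tau_1,\gamma_1),\dots,(\tau_N,\gamma_N),\qquad N=n+\lambda W=O(n+m),$$

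that is nondecreasing in both coordinates and contains every column.

Let $A(k)$ be the first index $i$ with $\gamma_i=a(\tau_k)$. This function is nondecreasing, and we can simulate a window oracle for it. Given $k$ and $[i,i']$, query the oracle for $a$ with time $\tau_k$ and window $[\gamma_i,\gamma_{i'}]$. Return the first index in $[i,i']$ whose column is the answer. This index is $A(k)$ whenever $A(k)\in[i,i']$. The cost is $O(i'-i+1)$, because $\gamma_{i'}-\gamma_i\le i'-i$.

Apply Lemma 10 to $A$, and output the cuts $(\tau_k,\gamma_{A(k)})$ for $k\in K$. If $k\le x\le A(k)$, then $\tau_k\le\tau_x$ and $a(\tau_k)\ge\gamma_x$, so entry $x$ is resolved by (R1). If $A(k)\le x\le k$, it is resolved by (R2). Hence at least $N/3$ entries are resolved, of which at most $n$ are fillers. The resolved probes therefore have total weight

$$W'\ge\frac{N/3-n}{\lambda}=\frac W3-\frac{2n}{3\lambda}\ge\frac{31M}{192}-\frac M{24}.$$

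By property 3, the number of resolved items is at least

$$M\Big(\frac{31}{192}-\frac1{24}-\frac1{32}\Big)=\frac{17M}{192}>\frac M{12}>\frac m{24}.\qquad∎$$

We can also identify the resolved items in $O(n+m)$ time. For an item in column $c$, it suffices to test the earliest cut with $a(t)\ge c$ and the latest cut with $a(t)\le c$. A merge of the two lists by column finds these cuts for all items.

## 4 Computing the Leaders

We now prove Theorems 5 and 4. The algorithm is recursive. A *subproblem* consists of a nonempty open interval $T=(\alpha,\beta)$ and a sublist $L$ that contains the leader at every time of $T$. Only the first and last object of $L$ may already have been reported as leaders. The *size* of the subproblem is the number of unreported objects in $L$.

### 4.1 Splitting at Cuts

Suppose $L$ is divided into columns of consecutive objects, each with at most two objects. Let $a(t)$ be the column of the leader at time $t\in T$. This function is nondecreasing. It has a window oracle: scan the objects in the window, and return the column of the one that is ahead of the others. A cut for $a$ reveals the leader at its time after at most one further comparison.

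Given a list of cuts, let $u_1,\dots,u_k$ be the distinct leaders they reveal, in order. Let $t_j^-$ and $t_j^+$ be the first and last time of a cut with leader $u_j$, and put $t_0^+=\alpha$ and $t_{k+1}^-=\beta$. For $j=0,\dots,k$, the $j$th *piece* consists of the interval

$$T_j=(t_j^+,\,t_{j+1}^-)$$

and the part $L_j$ of $L$ from $u_j$ to $u_{j+1}$, both included. Here $L_0$ begins at the start of $L$ and $L_k$ ends at its end.

By monotonicity, $u_j$ leads throughout $[t_j^-,t_j^+]$, and $L_j$ contains the leader at each time of the nonempty interval $T_j$. So once $u_1,\dots,u_k$ are reported, it remains to solve the pieces, and each piece is a subproblem.

**Observation 12.** Suppose an item $(\sigma,c)$ is resolved and column $c$ contains none of $u_1,\dots,u_k$. Then the column lies within a single $L_j$, and $\sigma\notin T_j$.

*Proof.* The first claim is immediate. Let $(t,a(t))$ resolve the item, and note that $a(t)\ne c$. Under (R1), the leader at time $t$ comes after column $c$, so $t_{j+1}^-\le t\le\sigma$. Under (R2), it comes before column $c$, so $\sigma\le t\le t_j^+$. ∎

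### 4.2 The Algorithm

*Proof of Theorem 5.* The whole input is a subproblem of size $n$. A subproblem of size at most one has at most three objects. We solve it in $O(1)$ time by evaluating the leader at each of their swap times in $T$, and once in each of the intervals into which these times divide $T$.

Consider a subproblem of size $\nu\ge2$. Group its unreported objects into $m=\lfloor\nu/2\rfloor$ pairs of consecutive objects. Each pair forms a column, and each of the at most three other objects forms a column of its own. We proceed in three steps.

1. For each pair, and each of its swap times $\sigma\in T$, create the item $(\sigma,c)$, where $c$ is the column of the pair.
2. While more than $m/2$ items are unresolved, apply Lemma 9 to the unresolved items.
3. Merge the lists of cuts, report the leaders they reveal, and form the pieces. Whenever a pair contains no reported leader and has no swap time in the interval $T_j$ of its piece, discard the object of the pair that is behind during $T_j$. Recurse on the pieces.

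A discarded object belongs to just one piece and is never the leader during the interval of that piece. The pieces therefore remain valid subproblems, and the algorithm is correct.

There are at most $sm$ items, and each application of Lemma 9 leaves at most a fraction $23/24$ of its items unresolved. So step 2 makes $O(\log 2s)=O(1)$ applications. Apart from the recursion, the three steps take $O(\nu)$ time. This includes solving the $O(\nu)$ pieces of size at most one.

After step 2, at least $m/2$ pairs have no unresolved item. Each such pair either contains a newly reported leader or, by Observation 12, loses an object in step 3. The total size of the pieces is thus at most $\nu-m/2\le5\nu/6$. Hence the subproblems at depth $d$ have total size at most $(5/6)^dn$, and the total time is $O(n)$. ∎

*Proof of Theorem 4.* Find the rightmost of the lowest points of $P$, and shift the sequence cyclically so that this point comes first. It is the first vertex of the right hull, so the vertices of the right hull now appear in order. The hull ranking of Section 2.1, with $T=\mathbb R$, is therefore monotone. Theorem 5 finds these vertices in $O(n)$ time.

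Repeat this for the point set rotated by $180^\circ$. Every hull vertex is the unique extreme point in some non-vertical direction, so one of the two runs finds it. Output the vertices found in their input order. ∎

## 5 The Reconstruction Phase

A supersequence may contain several copies of a region, and we do not know which copy belongs to the hull. We deal with this by reordering the points so that one copy of each suffices.

Number the regions of $\Xi$ from $1$ to $n$ in order of first occurrence. For a region $v$, let $e(v)$ be the largest number of a region that first occurs no later than the last occurrence of $v$. These values take $O(|\Xi|)$ time to compute, and

$$\sum_v\big(e(v)-v\big)=I .$$

Given a realization, write $u\prec v$ if the point of $u$ is smaller than the point of $v$ in the lexicographic order by $(y,x)$.

**Lemma 13.** Given the values $e(v)$ and a realization, we can list the $n$ regions in $O(n\log(2+I/n))$ time so that $u$ precedes $v$ whenever $u\prec v$ and $u\le e(v)$.

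*Proof.* Let $b=\lceil I/n\rceil+1$. Divide $[n]$ into blocks of $b$ consecutive numbers, the last possibly shorter, and sort each block by $\prec$. This takes $O(n\log(2+I/n))$ time. Let $B(v)$ be the index of the block of $v$. The *head* of a block is its $\prec$-smallest element that has not yet been output. We use the following procedure.

> $\mathrm{Emit}(v)$: For $j=B(v),\dots,B(e(v))$, while block $j$ has a head $h\prec v$, call $\mathrm{Emit}(h)$. Then output $v$.

The main loop visits the blocks in order and calls Emit on the head of the current block until that block is exhausted.

We claim that whenever $\mathrm{Emit}(v)$ is called, no element $u\prec v$ remains in a block before $B(v)$. This is clear for calls from the main loop. Suppose it holds for a call $\mathrm{Emit}(v)$. When its loop reaches block $j$, no element $u\prec v$ remains in any earlier block. So the claim also holds for each call $\mathrm{Emit}(h)$ made at that stage, since $h\prec v$.

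It follows that when $v$ is output, no element $u\prec v$ remains in any block up to $B(e(v))$. This is the required order.

Arguments strictly decrease along a chain of nested calls, so each element is passed to Emit exactly once. The calls take total time

$$O\Big(n+\sum_v\big(B(e(v))-B(v)\big)\Big)=O(n+I/b)=O(n).\qquad∎$$

*Proof of Theorem 6.* Suppose $u$ comes before $v$ on the quarter hull. Then $u\prec v$. Also, some occurrence of $u$ in $\Xi$ precedes some occurrence of $v$, so $u\le e(v)$. The list of Lemma 13 therefore contains the vertices of the quarter hull in order, and it has no repetitions. Apply Theorem 5 to the hull ranking with $T=(0,\infty)$.

For the lower bound, let $k\ge2$ divide $n$. Choose $n/k$ small disks with disjoint $y$-ranges, centered on the unit circle and contained in the open positive quadrant. Take $k$ copies of each disk as regions. Let $\Xi$ visit these groups from bottom to top, writing the list of each group $k$ times in succession.

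The quarter hull is $y$-monotone, and any ordering of a group is a subsequence of its $k$ lists. So $\Xi$ is a quarter-hull-supersequence, and its overlap is $I=n(k-1)/2$.

Now fix $k$ points of the unit circle in each disk. All $n$ points are vertices of their quarter hull. Assigning them to the regions in all possible ways gives $(k!)^{n/k}$ different outputs. A decision tree of bounded fan-out thus has depth $\Omega(n\log k)=\Omega(n\log(2+I/n))$, whatever preprocessing is done. ∎

## 6 Isotonic Regression

We use the known reduction of $L_1$ isotonic regression to one binary problem per threshold (see [18]). We include it for completeness.

*Proof of Theorem 7.* For $t\in\mathbb R$ and $g\in\{0,\dots,n\}$, define

$$C_t(g)=\sum_{i\le g,\ y_i>t}w_i\;+\sum_{i>g,\ y_i\le t}w_i .$$

For a nondecreasing sequence $z$, let $g_z(t)$ be the number of indices with $z_i\le t$. The distance $|y_i-z_i|$ is the measure of the set of $t$ for which exactly one of $y_i\le t$ and $z_i\le t$ holds. Hence

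$$\sum_iw_i|y_i-z_i|=\int_{\mathbb R}C_t(g_z(t))\,dt .$$

The *increment* $C_t(i)-C_t(i-1)$ of index $i$ is $w_i$ for $t<y_i$ and $-w_i$ for $t\ge y_i$. So for $g<g'$, the difference $C_t(g')-C_t(g)$ is nonincreasing in $t$. It follows that the smallest minimizer $g^*(t)$ of $C_t$ is nondecreasing in $t$. It is a right-continuous step function that rises from $0$ to $n$. The sequence $z_i=\min\{t:g^*(t)\ge i\}$ has $g_z=g^*$ and is therefore optimal. It remains to compute $g^*$.

*Subproblems.* A subproblem of size $m$ consists of:

* an open interval $T$;
* *candidates* $g_0<\dots<g_m$, which include $g^*(t)$ for every $t\in T$; and
* *live* indices $i_1,\dots,i_m$ with $g_{j-1}<i_j\le g_j$ and $y_{i_j}\in T$.

Every other index $i\in(g_0,g_m]$ has $y_i\notin T$, so its increment is constant on $T$. We store the sum of these constants for each range $(g_{j-1},g_j]$. Initially $T=\mathbb R$ and $g_j=i_j=j$. If $m=0$, then $g^*$ is constant on $T$ and we are done.

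*Pruning.* For $m\ge1$, form $2m+1$ columns, one for each entry of the list $g_0,i_1,g_1,\dots,i_m,g_m$. Let $a(t)$ be the column of the candidate $g^*(t)$. For a window oracle, accumulate the increments across the window and return its first candidate of minimum cost. If the window has no candidate, return any of its columns.

For each live index, create an item with time $y_{i_j}$ in the column of $i_j$. Apply Lemma 9, and split at the resulting cuts as in Section 4.1, with $g^*(t)$ in the role of the leader. The column of a live index is never a value of $a$. So by Observation 12, at least $m/24$ live indices $i$ have $y_i$ outside the interval of their piece. All indices with this property cease to be live.

Within a piece, two candidates with no live index between them now have a constant cost difference. From each maximal run of such candidates we keep only the first one of minimum cost. One scan does this and updates the stored sums.

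The pieces are again subproblems. They have total size at most $23m/24$ and are obtained in $O(m)$ time, so the recursion takes $O(n)$ time. It produces the steps of $g^*$ from left to right, and one more scan yields $z$. ∎

## 7 Conclusion & Future Work

Knowing that the hull vertices of a sequence of distinct points are in order makes the convex hull computable in linear time. For uncertain points, this reduces linear-time reconstruction to a combinatorial task: find a supersequence with linear overlap. The shapes of the regions then matter only during preprocessing.

It would be useful to know which families of regions admit such supersequences, and to settle Open Problem 1. A version of our algorithm with small constants would also be of interest. Finally, Lemma 9 uses only monotonicity and a window oracle, so it may remove the logarithmic factor from other algorithms that divide and conquer over a monotone optimum.

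## Appendix A: Prior Work and Sources of the Techniques

**Uncertain points.** Other auxiliary structures give fast hull reconstruction for particular kinds of regions, including overlapping disks [5] and lines [7]. De Berg et al. [4] minimize the number of points that must be retrieved. Löffler and Raichel [12] also study supersequences for sorting. Theorem 6 differs from the results of [4, 5, 7] in that it uses no information about the regions beyond the sequence itself.

**Prune and search.** Pairing objects, and discarding one object of a pair once its swap time has been located, goes back to Megiddo [15] and Dyer [6]. Kirkpatrick and Seidel [10] use this idea to find a single hull edge. Splitting the input sequence at known hull vertices is also the basis of the recursion in [2]. What we add is a way to locate a constant fraction of the swap times, relative to the entire hull, in one linear-time round. The summaries in Lemma 11 follow the merge-and-halve scheme of Munro and Paterson [16]. The last step of Lemma 10 is a Vitali-type covering argument.

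**Matrix searching.** The function $a$ gives the row maxima of a monotone matrix. Aggarwal et al. [1] find row maxima in linear time when the matrix is *totally* monotone, and show that monotonicity alone requires $\Omega(n\log n)$ evaluations for an $n\times n$ matrix. Our matrices need not be totally monotone, since a subset of the points need not satisfy the promise. Their lower bound does not apply either, because we know the swap times of any two objects.
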